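\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage{parskip}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\ee}{\mathrm{e}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title{Induced subgraphs of large chromatic number\\ via layered random hypergraphs}
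\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of a theorem of Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama and Tan: if $F$ has an edge, then some graphs with clique number $\omega(F)$ have arbitrarily large chromatic number although their $F$-free induced subgraphs have bounded chromatic number. The proof places copies of $F$ on the edges of a random hypergraph, and uses only three first moment estimates and greedy colouring. It lowers the bound from $O(\abs{V(F)}^9)$ to $2\abs{V(F)}^3$. The same construction preserves girth, which confirms a conjecture of those authors.
\end{abstract}

\section{Introduction}\label{sec:intro}

Can we get rid of a prescribed induced subgraph by deleting vertices, while keeping the chromatic number large? Such a step would be very useful in the theory of $\chi$-boundedness (see~\cite{SS20}). Galvin and R\"odl, and independently Esperet, conjectured that triangles can always be removed in this way from graphs of bounded clique number. Carbonero, Hompe, Moore and Spirkl~\cite{CHMS} found a counterexample, and Bria\'nski, Davies and Walczak~\cite{BDW} showed that larger cliques cannot always be removed either.

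The general answer is given by the following theorem. As usual, $\chi$ and $\omega$ denote chromatic number and clique number, and a graph is \defn{$F$-free} if none of its induced subgraphs is isomorphic to $F$.

\begin{theorem}[Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama and Tan~\cite{GIPSSTT}]\label{thm:old}
Let $F$ be a graph that has an edge. Then there exists $c_F$ such that, for each $k$, some graph $G$ with $\chi(G)\geq k$ and $\omega(G)=\omega(F)$ has all of its $F$-free induced subgraphs $c_F$-colourable.
\end{theorem}

The proof in~\cite{GIPSSTT} takes a highly chromatic digraph with unique directed paths, encodes $F$ in the differences of a $B_3$-set, and joins vertices according to their distance modulo a prime. It bounds the clique number by analysing the additive structure of the difference set. It colours the $F$-free induced subgraphs one residue at a time, using the relation between colourings and directed paths. Combined with results from~\cite{BDW}, it gives $c_F=O(\abs{V(F)}^9)$.

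We give a simpler proof, which needs no orientations and no number theory. It amounts to the classical argument of Erd\H{o}s~\cite{Erdos59} for large girth and chromatic number, with one further union bound. It also gives a better constant.

\begin{theorem}\label{thm:main}
Theorem~\ref{thm:old} holds with $c_F=2\abs{V(F)}^3$.
\end{theorem}

A separate and longer argument in~\cite{GIPSSTT} gives a version of Theorem~\ref{thm:old} for \defn{odd girth}, the least length of an odd cycle. The version for girth is conjectured there, and is singled out as open even for $F=C_5$. Our construction gives both.

\begin{theorem}\label{thm:girth}
In Theorem~\ref{thm:main}, we may also require that $G$ has the girth of $F$ if $F$ has a cycle, and the odd girth of $F$ if $F$ has an odd cycle.
\end{theorem}

Everything follows from a single hypergraph, which depends on $F$ only through its order. We obtain $G$ by placing a copy of $F$ on each edge of this hypergraph. That device comes from the work of Ne\v{s}et\v{r}il and R\"odl~\cite{NR76} on vertex Ramsey classes, where any hypergraph of large girth and chromatic number~\cite{EH66} will do. Here we must also control the independent sets, and we do so by splitting the vertices into layers with very different degrees.

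Random graphs with layers on widely separated scales go back to Pyber, R\"odl and Szemer\'edi~\cite{PRS}. They were applied to chromatic number by Janzer, Steiner and Sudakov~\cite{JSS}, and by Kohlmeyer and Kruer (see~\cite{NW}). The work closest to ours is the disproof of the El-Zahar--Erd\H{o}s conjecture by Liu and Meng~\cite{LM}, which uses a random graph on blocks of equal size. Parts (i) and (ii) of Lemma~\ref{lem:random} are hypergraph analogues of their properties (L) and (S), and the estimates take the same form. They too combine a colouring of the blocks with a degeneracy bound. What we add is a hypergraph model in which the probability of an edge depends only on its first layer, and the observation that every independent set then splits greedily into boundedly many sparse parts. Our proofs do not rely on any result from these papers.

Sections~\ref{sec:base} and~\ref{sec:clique} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:girth} proves Theorem~\ref{thm:girth}, Section~\ref{sec:other} recovers the results of~\cite{GIPSSTT} for tournaments and hypergraphs, and Section~\ref{sec:conclusion} comments on two further questions.

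\section{Layered random hypergraphs}\label{sec:base}

Let $\cH$ be a hypergraph. A set of vertices is \defn{independent} if it contains no edge, and $\chi(\cH)$ is the least number of independent sets that cover $V(\cH)$. A \defn{cycle} of length $\ell\geq 2$ consists of distinct vertices $v_1,\dotsc,v_\ell$ and distinct edges $e_1,\dotsc,e_\ell$ with $v_i,v_{i+1}\in e_i$ for all $i$, where $v_{\ell+1}=v_1$. The \defn{shadow} $\partial\cH$ is the graph on $V(\cH)$ in which two vertices are adjacent when they lie in a common edge.

\begin{proposition}\label{prop:base}
For all integers $f\geq 2$, $g\geq 3$ and $k\geq 1$, there is an $f$-uniform hypergraph $\cH$ such that
\begin{enumerate}[label=\textnormal{(\alph*)},noitemsep]
    \item $\cH$ has no cycle of length at most $g$,
    \item $\chi(\cH)\geq k$, and
    \item every independent set of $\cH$ induces a $2f^3$-colourable subgraph of $\partial\cH$.
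\end{enumerate}
\end{proposition}

The idea is as follows. In a sparse random hypergraph, large sets contain an edge, while very small sets span few edges of the shadow (as in~\cite{Erdos62} for graphs). Sets of intermediate size may do neither. We close this gap by using a sequence of layers, in which edges become much more likely as their first layer moves along the sequence. The $i$th layer comes with one size threshold, which counts as very small for edges that start in or before that layer, and as large for edges that start after it.

\subsection{The random construction}

Let $n=\max\{21,kf+1\}$, and define
\begin{equation*}
    d_0=n,\qquad d_i=\bigl(n^{f+1}d_{i-1}^{\,f}\bigr)^2\quad (1\leq i\leq n).
\end{equation*}
Let $N$ be sufficiently large in terms of $f$, $g$ and $n$, and take disjoint sets $V_1,\dotsc,V_n$ of size $N$, called \defn{layers}. A set $Y$ of vertices is \defn{thin} if
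\begin{equation*}
    \abs{Y\cap V_j}<N/d_i\quad\text{whenever $i<j$ and $Y$ meets $V_i$.}
\end{equation*}
Note that subsets of thin sets are thin.

\begin{lemma}\label{lem:random}
Some $f$-uniform hypergraph $\cH_0$ on $V_1\cup\dotsb\cup V_n$ has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
    \item If $X$ is independent and $0\leq i\leq n$, then fewer than $f$ indices $j>i$ satisfy $\abs{X\cap V_j}\geq N/d_i$.
    \item If $Y$ is nonempty and thin, then fewer than $2\abs{Y}$ edges contain two or more vertices of $Y$.
    \item There are at most $N$ cycles of length at most $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \defn{candidate} is a set of $f$ vertices from $f$ different layers. Make each candidate an edge independently, with probability
\begin{equation*}
    p_i=n\,d_{i-1}^{\,f}N^{1-f}
\end{equation*}
if $V_i$ is the first layer that it meets. Since $N$ is large, $p_1\leq\dotsb\leq p_n\leq 1$.

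For (i), fix a set $X$ that has at least $N/d_i$ vertices in each of $f$ layers after the $i$th, for some $i$. Then $X$ contains at least $(N/d_i)^f$ candidates that have probability at least $p_{i+1}$. So $X$ is independent with probability at most $\exp\bigl(-p_{i+1}(N/d_i)^f\bigr)=\ee^{-nN}$. There are at most $2^{nN}$ sets $X$, so (i) fails with probability $o(1)$ as $N\to\infty$.

For (ii), fix a thin set $Y$ of size $m\geq 1$, and let $Z$ count the edges with two or more vertices in $Y$. Let $u\in Y\cap V_i$. As $Y$ is thin, the number of $v\in Y$ in layers after $V_i$ is at most $n\min\{m,N/d_i\}\leq n\sqrt{mN/d_i}$. Every candidate containing $u$ has probability at most $p_i$, so for each such $v$ the expected number of edges containing $u$ and $v$ is at most $(nN)^{f-2}p_i=\sqrt{d_i}/(n^2N)$. Multiplying these bounds cancels $d_i$, and summing over $u$ gives
\begin{equation*}
    \EE Z\leq \frac{m}{n}\sqrt{\frac{m}{N}}.
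\end{equation*}
Since $Z$ is a sum of independent indicators,
\begin{equation*}
    \PP(Z\geq 2m)\leq\frac{(\EE Z)^{2m}}{(2m)!}\leq\Bigl(\frac{\ee\,\EE Z}{2m}\Bigr)^{2m}\leq\Bigl(\frac{\ee^2m}{4n^2N}\Bigr)^m.
\end{equation*}
There are at most $(\ee nN/m)^m$ sets of size $m$, and $n\geq 21>\ee^3$. Hence (ii) fails with probability at most $\sum_{m\geq 1}\bigl(\ee^3/(4n)\bigr)^m\leq 1/3$.

For (iii), choosing first the vertices and then the edges shows that the expected number of cycles of length $\ell$ is at most $(nN)^\ell\bigl((nN)^{f-2}p_n\bigr)^\ell=(nd_{n-1})^{f\ell}$. This does not depend on $N$, so by Markov's inequality (iii) fails with probability $o(1)$.

Thus all three properties hold with positive probability.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:base}}

Delete from $\cH_0$ one vertex of each cycle of length at most $g$, together with the edges containing it, and call the result $\cH$. Then (a) holds, and $\cH$ has at least $(n-1)N$ vertices by (iii).

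Let $X$ be independent in $\cH$, and hence in $\cH_0$. By (i) with $i=0$, we have $\abs{X}\leq (f-1)N+n\cdot N/d_0=fN$. So $\chi(\cH)\geq (n-1)/f\geq k$, which is (b).

For (c), we give the layers $V_n,V_{n-1},\dotsc,V_1$ labels from $\{1,\dotsc,f\}$, in that order. We give $V_i$ a label that is not used on any later layer $V_j$ with $\abs{X\cap V_j}\geq N/d_i$. This is possible because, by (i), there are fewer than $f$ such layers. Let $X_t$ be the part of $X$ in the layers labelled $t$. The labelling rule ensures that $X_t$ is thin.

By (ii), every nonempty $Y\subseteq X_t$ spans fewer than $2\abs{Y}\binom{f}{2}<f^2\abs{Y}$ edges of $\partial\cH$, and so has a vertex with fewer than $2f^2$ neighbours in $Y$. Therefore $X_t$ can be coloured greedily with $2f^2$ colours. Using disjoint palettes on $X_1,\dotsc,X_f$ proves (c).\qed

\section{Clique number}\label{sec:clique}

We now prove Theorem~\ref{thm:main}. Let $f=\abs{V(F)}$, and take $\cH$ from Proposition~\ref{prop:base}, with any $g\geq 3$. Form a graph $G$ on $V(\cH)$ by placing a copy of $F$ on each edge of $\cH$, in any way. As $\cH$ has no cycle of length $2$, its edges pairwise share at most one vertex. So each edge of $\cH$ induces a copy of $F$ in $G$.

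Since $F$ has an edge, every independent set of $G$ is independent in $\cH$. Thus $\chi(G)\geq k$ by (b).

Let $u$ and $v$ be two vertices of a clique of $\partial\cH$, and let $e$ be the edge of $\cH$ containing them. Suppose that the clique has a vertex $w\notin e$. The edges of $\cH$ containing $\{u,w\}$ and $\{v,w\}$ form a cycle with $e$, of length $2$ if they coincide and of length $3$ otherwise. This contradicts (a), so the clique lies in $e$. As $G\subseteq\partial\cH$, it follows that $\omega(G)=\omega(F)$.

Finally, if $G[X]$ is $F$-free, then $X$ contains no edge of $\cH$. By (c), $G[X]$ is $2f^3$-colourable.\qed

\section{Girth and odd girth}\label{sec:girth}

For Theorem~\ref{thm:girth} we use the same graph $G$, and need one standard observation.

\begin{lemma}\label{lem:cycles}
Every cycle of $G$ of length at most $g$ lies inside a single edge of $\cH$.
\end{lemma}

\begin{proof}
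Let $C$ be a cycle of $G$ of length $\ell\leq g$ that does not. Then $C$ has a vertex $v$ whose two edges on $C$ lie in different edges $e,e'$ of $\cH$. In the bipartite incidence graph of $\cH$, the path $C-v$ gives a walk from $e$ to $e'$ of length $2\ell-2$ that avoids $v$. Shorten this walk to a path and add $v$. We obtain a cycle of length at most $2\ell$ in the incidence graph, that is, a cycle of length at most $\ell$ in $\cH$. This contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Choose $g\geq f$ in Section~\ref{sec:clique}. The graph $G$ contains $F$, and each cycle of $G$ of length at most $g$ lies in a copy of $F$. So $G$ and $F$ have the same cycle lengths up to $g$. The girth and odd girth of $F$ are at most $f$ when they are finite, and the theorem follows.
\end{proof}

\section{Tournaments and hypergraphs}\label{sec:other}

Two more theorems of~\cite{GIPSSTT} follow by placing other structures on the edges of $\cH$. The \defn{chromatic number} of a tournament is the least number of transitive subtournaments that cover its vertices.

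\begin{corollary}
Let $T$ be a tournament. There are tournaments of arbitrarily large chromatic number whose subtournaments with no copy of $T$ have chromatic number bounded in terms of $T$.
\end{corollary}

\begin{proof}
By enlarging $T$, we may assume that it is not transitive. Take $\cH$ with $f=\abs{V(T)}$, and place a copy of $T$ on each edge. Orient all remaining pairs according to a fixed linear order on $V(\cH)$. Transitive sets are independent in $\cH$, so the chromatic number is at least $k$. A set with no copy of $T$ is also independent in $\cH$, so by (c) it is a union of $2f^3$ independent sets of $\partial\cH$. Each of these is oriented by the linear order, and so is transitive.
\end{proof}

A hypergraph is \defn{strongly $c$-colourable} if its shadow is $c$-colourable.

\begin{corollary}
Let $\cF$ be a hypergraph on $f$ vertices that has an edge, and whose edges all have size at least two. There are hypergraphs $\cG$ of arbitrarily large chromatic number whose induced subhypergraphs with no induced copy of $\cF$ are strongly $2f^3$-colourable. Moreover, every clique of $\partial\cG$ induces in $\cG$ a copy of an induced subhypergraph of $\cF$.
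\end{corollary}

\begin{proof}
Form $\cG$ by placing a copy of $\cF$ on each edge of $\cH$. These copies are induced, since the edges of $\cF$ have size at least two. As in Section~\ref{sec:clique}, (b) gives $\chi(\cG)\geq k$ and (c) gives the strong colourings. We also saw there that each clique of $\partial\cH$ with at least two vertices lies in an edge of $\cH$, which gives the last assertion.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The authors of~\cite{GIPSSTT} ask for which hereditary classes $\cC$ the graph $G$ can be found in $\cC$ whenever $F\in\cC$. Our construction achieves this for every class defined by excluding finitely many $2$-connected induced subgraphs. Indeed, any two edges of a $2$-connected graph lie on a common cycle. So, by Lemma~\ref{lem:cycles}, every $2$-connected induced subgraph of $G$ on at most $g$ vertices is an induced subgraph of a copy of $F$.

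They also ask whether $c_F$ can be bounded in terms of $\chi(F)$ alone. We do not settle this: Proposition~\ref{prop:base} sees only the number of vertices of $F$, which keeps the proof short but ignores any structure that $F$ may have.

\end{document}
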